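# A short proof of the stability and bifurcation theorems for shrinking spheres in fractional mean curvature flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cesaroni and Novaga proved that the shrinking sphere of the fractional mean curvature flow is stable above an explicit exponent, that it is unstable below it, and that nonspherical convex shrinkers bifurcate at that exponent. We give a short proof of all three results. The only nonlinear estimate needed for the curvature is a bound that also holds for complex data and complex exponent. The dynamics then follows from one application of the implicit function theorem. A change of variable reduces the nonlocal part of the bifurcation computation to one beta integral. We also classify the shrinkers near the bifurcation point in every dimension.

## 1. Results

Let $n\ge2$ and $0<s<1$. The fractional mean curvature flow moves $\partial E\subset\mathbb R^n$ with outer normal velocity $-H_s$, where
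$$H_s(E,x)=\mathrm{PV}\int_{\mathbb R^n}\frac{\chi_{E^c}(y)-\chi_E(y)}{|x-y|^{n+s}}\,dy .$$
A *shrinker* is a set with $H_s=x\cdot\nu/(1+s)$ on its boundary. Let $B$ be the unit ball and $S=\partial B$. The curvature of $B$ is $h_s=s^{-1}\int_S|\theta-\eta|^{2-n-s}d\eta$, and the round shrinker has radius $R_s=((1+s)h_s)^{1/(1+s)}$.

For a small function $u$ on $S$, put $E_u=\{\lambda\theta:\theta\in S,\ 0\le\lambda<1+u(\theta)\}$. For noninteger $m$, $C^m$ is the Hölder space on $S$, with an $O(n)$-invariant norm. We write $\langle\cdot\rangle$ for the mean on $S$, and $P_k$ for the projection onto the spherical harmonics $\mathcal H_k$ of degree $k$. Set
$$\ell_2(s)=\frac{s^2+(n+1)s-n}{n-s},\qquad \sigma=\frac{\sqrt{n^2+6n+1}-n-1}{2}\in(\tfrac12,1). \tag{1}$$
Then $\ell_2(s)$ has the sign of $s-\sigma$, and $\ell_2'(\sigma)>0$.

**Theorem A (stability).** Let $s>\sigma$, $0<\delta<1$ and $0<\omega<\ell_2(s)$. If $\|u_0\|_{C^{2+\delta}}$ is small enough, the classical flow $E(t)$ starting from $E_{u_0}$ is smooth for $t>0$ and shrinks to a point $x_*$ at a finite time $T$. For $0\le t<T$,
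$$(T-t)^{-1/(1+s)}(E(t)-x_*)=R_sE_{u(\tau)},\qquad \tau=\frac1{1+s}\log\frac T{T-t},$$
where, for every $k$ and with constants independent of $u_0$,
$$\|u(\tau)\|_{C^{2+\delta}}\le Ce^{-\omega\tau}\|u_0\|_{C^{2+\delta}},\qquad 
\|u(\tau)\|_{C^k}\le C_k(1+\tau^{-k})e^{-\omega\tau}\|u_0\|_{C^{2+\delta}}.$$

By scaling, this covers perturbations of any ball. It also gives the type I bounds $C(T-t)^{-1/(1+s)}$ for the second fundamental form and $C(T-t)^{-s/(1+s)}$ for $H_s$.

**Theorem B (instability).** Let $s<\sigma$. There are a smooth bounded set $E_*$ that is not a ball, and smooth functions $u_j\to0$ in every $C^k$, such that the flow from each $E_{u_j}$ passes through a dilate of $E_*$. Moreover, there is $c>0$ such that no translate of a dilate of $E_*$ equals $E_u$ with $\|u\|_\infty<c$. Thus the sphere is Lyapunov unstable modulo translations and dilations, in every Hölder or little Hölder norm.

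Write $\theta=(\theta',\theta'')\in\mathbb R^p\times\mathbb R^{n-p}$. Put $Y_p=|\theta'|^2-p/n$ if $p<n/2$, and $Y_p=|\theta'|^2-|\theta''|^2$ if $p=n/2$.

**Theorem C (bifurcation).** For each $1\le p\le n/2$ there is a real-analytic curve $(s(a),u_a)$, defined for small $a$, with $s(0)=\sigma$, $P_2u_a=aY_p$, and $u_a=aY_p+O(a^2)$ in every $C^k$. The set $R_{s(a)}E_{u_a}$ is a smooth, strictly convex, $O(p)\times O(n-p)$-invariant shrinker for the exponent $s(a)$. It is not a ball if $a\ne0$. Moreover:

1. If $p<n/2$, then $s'(0)=\dfrac{2(1+\sigma)(n-2p)}{n(n+4)\ell_2'(\sigma)}>0$, so the branch crosses the threshold.
2. If $p=n/2$, then $s(a)$ is even and $s''(0)>0$, with the value given by (20) below. For $a\neq0$ the shrinker is not an ellipsoid.

**Theorem D (classification).** Let $\sigma<\beta<1$. Suppose $(s,u)$ is close to $(\sigma,0)$ in $\mathbb R\times C^{1+\beta}$, $u\ne0$, and $R_sE_u$ is a shrinker. Then, up to an orthogonal map, $(s,u)$ lies on one of these curves.

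### Previous work

Theorems A–C, with smooth branches, are the main theorems of Cesaroni and Novaga [CN], and theirs is the only proof I know. Their time variable is $(1+s)\tau$ and their eigenvalue is $\mu_2=-\ell_2/(1+s)$, so the range of rates is the same. They state the estimates in little Hölder spaces. That case is included here, because $u(\tau)$ is smooth for $\tau>0$ and $E_{u(0)}$ is homothetic to $E_{u_0}$. They prove Theorem D for $n=2$ only.

Short-time existence is due to Julin and La Manna [JL]. For fixed real $s$, Cabré, Fall and Weth [CFW] proved that the curvature depends smoothly on $u$. We obtain what we need of this directly.

### What is new

- **One estimate.** We bound the curvature operator for complex $u$ and $s$, and all differentiability follows from Cauchy's estimates. This replaces the cutoff estimates, the multilinear Hölder estimates and the difference-quotient induction in $s$ of [CN, §§3, 5].
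- **One construction for A and B.** We solve the rescaled equation directly on a half-line. No quasilinear splitting, modulation equation or reconstruction of the flow is needed. Nor are the abstract well-posedness, stability and instability theorems of [MW], on which [CN, §4] relies.
- **A better variable.** In the variable $(1+u)^{(n-s)/2}$ the shrinker equation has no nonlocal quadratic term and just one nonlocal cubic term. This replaces the third variation of the perimeter, the cosine transform and the comparison with ellipsoids in [CN].

Analyticity of the branches and Theorem D for $n\geq3$ are by-products.

Several ideas are borrowed. Formula (8) is a curvature counterpart of the polar formula for the perimeter in [FFMMM]. Section 4 uses the Lyapunov–Perron method and Angenent's parameter trick [A]; the latter also appears in [CN]. Selecting the extinction parameters by Brouwer's theorem is familiar from blow-up problems, see for example [DS]. The Lyapunov–Schmidt reduction with block symmetry, and the use of equivariance to prove smoothness of the profiles, follow [CN].

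## 2. Standard tools

Throughout, $b=1+s$ and $\kappa=(n-s)/2$.

**The spectrum** ([CFW, §1], [FFMMM, §2]). Define the symmetric operators
$$\Lambda f(\theta)=\frac2{h_s}\mathrm{PV}\!\int_S\frac{f(\theta)-f(\eta)}{|\theta-\eta|^{n+s}}\,d\eta,\qquad L=\Lambda-b .$$
With $(x)_j$ the rising factorial, $L$ acts on $\mathcal H_k$ as multiplication by
$$\ell_k=s\sum_{j=0}^{k-1}\frac{(\kappa+s)_j}{(\kappa)_j}-b
=c\,\frac{\Gamma(k+\kappa+s)}{\Gamma(k+\kappa-1)}-c', \tag{2}$$
where $c>0$ and $c'$ depend only on $n,s$. The sequence is strictly increasing, $\ell_1=-1$, and $\ell_2$ is as in (1). By Stirling's formula, the last expression satisfies, for large real $x$,
$$\ell_x\asymp x^b,\qquad |x^i\partial_x^i\ell_x|\le C_ix^b. \tag{3}$$

**Littlewood–Paley theory on $S$** ([NPW, Theorem 3.5], [R], [DX, Chapters 2 and 4]). Write $\varphi(D)=\sum_k\varphi(k)P_k$. Take a smooth $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\Delta_0=\chi(D)$ and $\Delta_j=\chi(2^{-j}D)-\chi(2^{1-j}D)$. Then, locally uniformly in noninteger $m>0$,
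$$\|f\|_{C^m}\asymp\sup_j2^{jm}\|\Delta_jf\|_\infty. \tag{4}$$
For $j\ge1$ and some $i_0=i_0(n)$,
$$\|\varphi(D)\Delta_jf\|_\infty\le C\max_{i\le i_0}\ \sup_{2^{j-2}\le x\le2^{j+2}}|x^i\varphi^{(i)}(x)|\;\|\Delta_jf\|_\infty. \tag{5}$$

**Uniqueness** [JL, Main Theorem]. The classical flow starting from a bounded $C^{1,1}$ set is unique. We use this only to identify the flows we construct with the classical ones.

These three inputs are also used in [CN]. We add one textbook fact.

**Holomorphy criterion** ([HP, Chapter III]). Let $\Phi$ be a bounded map from an open subset of a complex Banach space into a Banach space whose norm is equivalent to $\sup_i|\phi_i(\cdot)|$, for some linear functionals $\phi_i$. If every $\phi_i\circ\Phi$ is holomorphic on complex lines, then $\Phi$ is holomorphic. Indeed, Cauchy's estimates bound the Taylor remainders uniformly in $i$.

By (4), a bounded map into $C^m$ is therefore holomorphic as soon as its spherical harmonic coefficients are.

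## 3. The curvature operator

Fix $\beta\in(s,1)$ and let $X=C^{1+\beta}$. For small $u\in X$ write $r=1+u$ and $w=\log r$, and define
$$K_s(u)(\theta)=h_s^{-1}r(\theta)^sH_s(E_u,r(\theta)\theta).$$
On $\partial E_u$ we have $\theta\cdot\nu=(1+|\nabla w|^2)^{-1/2}$. Since $H_s$ is homogeneous of degree $-s$, the sets
$$E(t)=x_*+\lambda e^{-\tau}E_{u(\tau)},\qquad t=T(1-e^{-b\tau}),\qquad T=\frac{\lambda^b}{bh_s}, \tag{6}$$
move by the flow exactly when
$$\partial_\tau u=-F_s(u),\qquad F_s(u):=r^{-s}\sqrt{1+|\nabla w|^2}\,K_s(u)-r. \tag{7}$$
In (6) we have $\lambda e^{-\tau}=R_s(T-t)^{1/b}$. The set $R_sE_u$ is a shrinker exactly when $F_s(u)=0$. Also $F_s(0)=0$, and $F_s(u\circ R)=F_s(u)\circ R$ for $R\in O(n)$.

### A formula for $K_s$

Let $\eta^*=2(\theta\cdot\eta)\theta-\eta$ be the reflection of $\eta$ about $\theta$ in $S$. Put
$$\rho=|\theta-\eta|,\qquad q=\frac{w(\eta)-w(\theta)}\rho,\qquad q^*=\frac{w(\eta^*)-w(\theta)}\rho .$$
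We claim that
$$\begin{aligned}K_s(u)(\theta)&=1-\frac1{h_s}\int_S\big[G(\rho,q)+G(\rho,q^*)\big]\rho^{1-n-s}\,d\eta,\\
G(\rho,q)&=\int_0^qe^{\kappa\rho t}\Big(1+\frac{4\sinh^2(\rho t/2)}{\rho^2}\Big)^{-\frac{n+s}2}dt.\end{aligned} \tag{8}$$

Both sides are invariant under dilations, so assume $r(\theta)=1$. Then
$$H_s(E_u,\theta)-h_s=2\,\mathrm{PV}\!\int(\chi_B-\chi_{E_u})(x)\,|x-\theta|^{-n-s}dx .$$
In this principal value we may remove the cone over $\{\rho<\varepsilon\}$ instead of the ball $B_\varepsilon(\theta)$. To see this, note that the two truncated integrands differ only in an annulus $\varepsilon/2\le|x-\theta|\le C\varepsilon$. There, replace $B$ and $E_u$ by their tangent half-spaces, and the cone by the cylinder of radius $\varepsilon$ about $\mathbb R\theta$. This changes the sets by measure $O(\varepsilon^{n+\beta})$, at a cost $O(\varepsilon^{\beta-s})$. The resulting difference of integrands is odd about $\theta$ and integrates to zero.

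Now put $x=e^t\eta$. Then $dx=e^{nt}dt\,d\eta$ and $|x-\theta|^2=e^t(\rho^2+4\sinh^2(t/2))$. Substituting $t\mapsto\rho t$ and symmetrizing under $\eta\mapsto\eta^*$ gives (8).

### The estimate

We use (7) and (8) to define $F_s(u)$ for complex $u$, and for complex $s$ in a small disc about any given point of $(0,\beta)$. Here $|\nabla w|^2$ means $\nabla w\cdot\nabla w$.

**Lemma 1.** For such $s$, and for $u,\tilde u$ in a small ball about $0$ in the complex space $X$,
$$\|F_s(u)-F_s(\tilde u)\|_\infty\le C\|u-\tilde u\|_{C^1}^{1-\operatorname{Re}s/\beta},\qquad \|F_s(u)\|_{C^{\beta-\operatorname{Re}s}}\le C. \tag{9}$$
For each $\theta$, $F_s(u)(\theta)$ is holomorphic in $(s,u)$.

*Proof.* If $0\le\rho\le2$ and $|t|\le\frac12$, then $|2\sinh(\rho t/2)/\rho|\le\sinh\frac12<1$. So for $|q|\le\frac12$ the function $G$ is smooth up to $\rho=0$, and holomorphic in $(s,q)$. It is odd in $q$ at $\rho=0$. Since $w\in C^{1+\beta}$,
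$$|G(\rho,q)+G(\rho,q^*)|\le C(\rho+|q+q^*|)\le C\rho^\beta.$$
This gives an integrable majorant in (8), and hence holomorphy.

Let $\varepsilon=\|u-\tilde u\|_{C^1}$. Replacing $u$ by $\tilde u$ changes $q$ and $q^*$ by $O(\varepsilon)$. It therefore changes $K_s$ by at most
$$C\int_S\min(\rho^\beta,\varepsilon)\,\rho^{1-n-\operatorname{Re}s}\,d\eta\le C\varepsilon^{1-\operatorname{Re}s/\beta}.$$
The other terms in (7) change by $O(\varepsilon)$. This proves the first bound. For the second, take $\tilde u=0$ and $\tilde u=u\circ R$, and use $\|u\circ R-u\|_{C^1}\le C|R-I|^\beta$. ∎

By the criterion, for fixed real $s$ the map $F_s:X\to C^{\beta-s}$ is holomorphic near $0$.

### The expansion

**Lemma 2.** Define $v$ by $r^\kappa=1+\kappa v$. Put $A=b(b+\kappa)$ and
$$\mathcal C(v)(\theta)=\frac{n+s}{3h_s}\,\mathrm{PV}\!\int_S\frac{(v(\theta)-v(\eta))^3}{\rho^{n+s+2}}\,d\eta .$$
Then, uniformly on $S$ and locally uniformly in $s$,
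$$\frac{r^{\kappa+s}F_s(u)}{\sqrt{1+|\nabla w|^2}}
=Lv-\frac{Av^2-|\nabla v|^2}2-\frac{b-\kappa}6\big(Av^3-3v|\nabla v|^2\big)-\mathcal C(v)+O(\|v\|_X^4). \tag{10}$$
In particular $DF_s(0)=L$.

*Proof.* From its definition,
$$G(\rho,q)=\frac{e^{\kappa\rho q}-1}{\kappa\rho}-\frac{n+s}6q^3+O(q^4).$$
Put $z=1+\kappa v$. Since $e^{\kappa\rho q}=z(\eta)/z(\theta)$, the first term equals $(v(\eta)-v(\theta))/(\rho z(\theta))$. By Cauchy's formula and the majorant above, the Taylor coefficients of $K_s$ can be computed under the integral in (8), and Cauchy's estimates bound the remainder. As $w=v+O(v^2)$, we get
$$zK_s(u)=z+\Lambda v-\mathcal C(v)+O(\|v\|_X^4).$$
The left side of (10) is $zK_s(u)-z^{1+b/\kappa}(1+z^{-2}|\nabla v|^2)^{-1/2}$. Expanding the last term by the binomial series gives (10). ∎

## 4. Stability and instability

Fix a real $s$, and a real $\omega\neq0$ different from all the $\ell_k$. Let $J=\{\tau:\omega\tau\ge0\}$. Let $P$ be the projection onto the modes with $\ell_k>\omega$ if $\omega>0$, and onto those with $\ell_k<\omega$ if $\omega<0$. These are exactly the modes for which $e^{(\omega-\ell_k)\tau}$ is bounded on $J$. Either $P$ or $I-P$ has finite rank.

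Let $\mathcal X$ and $\mathcal Y$ be the spaces of continuous functions on $J\times S$ with finite norms
$$\|u\|_{\mathcal X}=\sup_Je^{\omega\tau}\|u(\tau)\|_X,\qquad \|f\|_{\mathcal Y}=\sup_Je^{\omega\tau}\|f(\tau)\|_{C^{\beta-s}}.$$
By interpolation, each $u\in\mathcal X$ is continuous in $\tau$ with values in $C^1$. For small $u$, (9) then shows that $F_s(u)$ is continuous on $J\times S$. Also $\|F_s(u(\tau))\|_{C^{\beta-s}}\le C\|u(\tau)\|_X$, because $F_s$ is holomorphic and vanishes at $0$. By the criterion, $F_s:\mathcal X\to\mathcal Y$ is holomorphic near $0$, with derivative $L$ at $0$.

**Lemma 3.** For $\xi\in PX$ and $f\in\mathcal Y$, the problem $\partial_\tau u+Lu=f$, $Pu(0)=\xi$ has a unique solution $u=\mathcal S(\xi,f)\in\mathcal X$. The linear map $\mathcal S$ is bounded.

*Proof.* The equation and the weight force
$$P_ku(\tau)=e^{-\ell_k\tau}P_k\xi+\int_{\tau_k}^\tau e^{-\ell_k(\tau-t)}P_kf(t)\,dt,$$
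where $\tau_k=0$ for the modes kept by $P$, and $\tau_k$ is the infinite end of $J$ for the others. Each single mode satisfies the required bound, because $\ell_k\ne\omega$.

For large $j$ and all $t\ge0$, (3) and (5) give
$$\|e^{-tL}\Delta_jg\|_\infty\le Ce^{-ct2^{jb}}\|\Delta_jg\|_\infty .$$
For large $k$ we have $\tau_k=\inf J$, and $P_k\xi=0$ if $\omega<0$. Integrating in $t$ therefore gains a factor $2^{-jb}$:
$$e^{\omega\tau}\|\Delta_ju(\tau)\|_\infty\le C\|\Delta_j\xi\|_\infty+C2^{-jb}\sup_{t\in J}e^{\omega t}\|\Delta_jf(t)\|_\infty .$$
By (4), $u=\sum_j\Delta_ju$ lies in $\mathcal X$ and satisfies the bound. Finally $u(\tau)-u(0)=\int_0^\tau(f-Lu)$, since both sides are continuous and have the same harmonic coefficients. ∎

**Proposition 4.** For small real $\xi\in PX$, equation (7) has a unique small solution $u=U(\xi)\in\mathcal X$ with $Pu(0)=\xi$. The map $U$ is analytic and $O(n)$-equivariant, and $U(\xi)(0)=\xi+O(\|\xi\|_X^2)$. The solution is smooth in $(\tau,\theta)$ for $\tau\ne0$, and
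$$\|u(\tau)\|_{C^k}\le C_k(1+|\tau|^{-k})e^{-\omega\tau}\|\xi\|_X. \tag{11}$$

*Proof.* Introduce a small scalar $\mu$ and a small skew-symmetric matrix $\Omega$, both possibly complex. Consider
$$\partial_\tau u=-(1+\mu)F_s(u)+\Omega\theta\cdot\nabla u,\qquad Pu(0)=\xi. \tag{12}$$
By Lemma 3 this is equivalent to
$$u=\mathcal S\big(\xi,\ Lu-(1+\mu)F_s(u)+\Omega\theta\cdot\nabla u\big).$$
The right side is holomorphic, and its $u$-derivative vanishes at $(u,\xi,\mu,\Omega)=0$. The implicit function theorem gives a unique small solution $V(\xi,\mu,\Omega)$, holomorphic in the parameters and real for real parameters. It vanishes for $\xi=0$, so $\|V\|_{\mathcal X}\le C\|\xi\|_X$.

Put $U(\xi)=V(\xi,0,0)$. It is equivariant by uniqueness. Its linear part is $\mathcal S(\xi,0)$, which equals $\xi$ at $\tau=0$.

Let $u=U(\xi)$, and take $\Omega$ real and $\mu\ge0$. The function $u((1+\mu)\tau,e^{\tau\Omega}\theta)$ solves (12), and its norm is at most $\|u\|_{\mathcal X}$. By uniqueness,
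$$u\big((1+\mu)\tau,e^{\tau\Omega}\theta\big)=V(\xi,\mu,\Omega)(\tau,\theta).$$
Fix $\theta$ and $\tau\ne0$, and take $\Omega=y\theta^T-\theta y^T$ with $y\perp\theta$. Then $e^{\tau\Omega}\theta=\exp_\theta(\tau y)$. The right side is analytic in $(\mu,y)$. As $(\tau,\theta)$ varies, the coordinates $(\mu,y)$ with $\mu>0$ give charts covering $(J\setminus\{0\})\times S$, so $u$ is smooth there. Cauchy's estimates in $y$ at $\mu=0$ give (11). ∎

### Proof of Theorem B

Choose $\ell_2<\omega<\min(0,\ell_3)$. Then $J=(-\infty,0]$ and $P=P_0+P_1+P_2$. Take a small nonzero $\xi\in\mathcal H_2$ and let $u=U(\xi)$. By equivariance, $u$ is even in $\theta$. By continuity, $P_2u(\tau_*)\ne0$ for some $\tau_*<0$.

The smooth set $E_*=E_{u(\tau_*)}$ is symmetric about the origin and has nonconstant radial function, so it is not a ball. By (11), $u_j=u(\tau_*-j)\to0$ in every $C^k$. By (6), the flow from $E_{u_j}$ passes through a dilate of $E_*$. The ratio of circumradius to inradius of $E_*$ exceeds $1$ and is invariant under translations and dilations. This gives the constant $c$. ∎

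### Proof of Theorem A

Now $0<\omega<\ell_2$, so $J=[0,\infty)$ and $P=I-P_0-P_1$. Take $\max(s,\delta)<\beta<1$ and put $\gamma=1+\delta-\beta\in(0,1)$.

*Step 1: the $C^{2+\delta}$ bound.* We have
$$\|f\|_{C^{2+\delta}}\asymp\|f\|_X+\sup_{R\in SO(n),\,R\ne I}|R-I|^{-\gamma}\|f\circ R-f\|_X. \tag{13}$$
Indeed, $\Delta_j$ commutes with rotations, so by (4) the right side is comparable to $\sup_j2^{j(1+\beta)}\|\Delta_jf\|_{C^\gamma}$. By (4) and (5), $\|\Delta_jf\|_{C^\gamma}\asymp2^{j\gamma}\|\Delta_jf\|_\infty$, and (13) follows.

Since $U$ is Lipschitz and equivariant, $\|U(\xi)\circ R-U(\xi)\|_{\mathcal X}\le C\|\xi\circ R-\xi\|_X$. Hence
$$\|U(\xi)(\tau)\|_{C^{2+\delta}}\le Ce^{-\omega\tau}\|\xi\|_{C^{2+\delta}}. \tag{14}$$

*Step 2: the extinction point and time.* Let $\varepsilon=\|u_0\|_{C^{2+\delta}}$. For small $\zeta(\theta)=\zeta_0+\zeta_1\cdot\theta\in\ker P$, define $u_\zeta$ by
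$$E_{u_0}=\zeta_1+(1+\zeta_0)E_{u_\zeta}.$$
Thus $u_\zeta(\theta)$ is the small root $t$ of
$$|x|=1+u_0(x/|x|),\qquad x=\zeta_1+(1+\zeta_0)(1+t)\theta .$$
By the ordinary implicit function theorem, $u_\zeta$ is bounded in $C^{2+\delta}$ and depends continuously on $\zeta$ in $C^0$, hence in $X$.

Taylor's formula writes $|x|-1-t-\zeta(\theta)$ as a combination, with smooth coefficients, of terms that are quadratic in $\zeta$ or bilinear in $(\zeta,t)$. Therefore
$$\|u_\zeta+\zeta\|_{C^{2+\delta}}\le C\big(\varepsilon+|\zeta|^2+|\zeta|\,\|u_\zeta\|_{C^{2+\delta}}\big).$$
Absorbing the last term gives $\|u_\zeta+\zeta\|_{C^{2+\delta}}\le C(\varepsilon+|\zeta|^2)$.

The continuous map
$$\Psi(\zeta)=\zeta+u_\zeta-U(Pu_\zeta)(0)=(I-P)(\zeta+u_\zeta)+O(\|u_\zeta\|_X^2)$$
takes values in the finite-dimensional space $\ker P$ and satisfies $|\Psi(\zeta)|\le C_0(\varepsilon+|\zeta|^2)$. For small $\varepsilon$ it maps the ball $|\zeta|\le2C_0\varepsilon$ into itself. By Brouwer's theorem it has a fixed point.

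At this point $u_\zeta=U(\xi)(0)$, where $\xi=Pu_\zeta$ and $\|\xi\|_{C^{2+\delta}}\le C\varepsilon$. So (6), with $u=U(\xi)$, $x_*=\zeta_1$ and $\lambda=1+\zeta_0$, is the classical flow from $E_{u_0}$. It shrinks to $x_*$ at time $T$. The estimates are (11) and (14). ∎

## 5. Bifurcation

### The branches

Fix $\beta\in(\sigma,1)$. The order of $F_s$ depends on $s$, so we divide it out. For complex $s$ near $\sigma$, set
$$\Phi(s,u)=P_2u+(I-P_2)(1+D)^{-1-s}F_s(u).$$
By (4), (5) and (9),
$$\|\Delta_j(1+D)^{-1-s}F_s(u)\|_\infty\le C2^{-j(1+\operatorname{Re}s)}2^{-j(\beta-\operatorname{Re}s)}=C2^{-j(1+\beta)}.$$
Thus $\Phi$ is bounded with values in the fixed space $X$. By the criterion it is jointly holomorphic in $(s,u)$.

The derivative $D_u\Phi(\sigma,0)$ is the multiplier equal to $1$ for $k=2$ and to $\ell_k(\sigma)(1+k)^{-1-\sigma}\neq0$ otherwise. By (3)–(5) it is invertible on $X$. So for $s$ near $\sigma$ and small $Y\in\mathcal H_2$, the equation $\Phi(s,u)=Y$ has a unique small solution $u(s,Y)=Y+O(|Y|^2)$. This solution is analytic and equivariant, and
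$$P_2u(s,Y)=Y,\qquad g(s,Y):=F_s(u(s,Y))\in\mathcal H_2.$$
The small zeros of $F_s$ are exactly the $u(s,Y)$ with $g(s,Y)=0$. The map $g$ is analytic and equivariant, and $g(s,Y)=\ell_2(s)Y+O(|Y|^2)$. The identity $u(s,Y)(R\theta_0)=u(s,Y\circ R)(\theta_0)$ shows that $u(s,Y)(\theta)$ is jointly analytic in $(s,Y,\theta)$.

The $O(p)\times O(n-p)$-invariant elements of $\mathcal H_2$ are the multiples of $Y_p$. Hence
$$g(s,aY_p)=a\,\phi(s,a)Y_p,\qquad \phi(s,0)=\ell_2(s),$$
with $\phi$ analytic. Since $\ell_2'(\sigma)>0$, the zeros of $\phi$ near $(\sigma,0)$ form an analytic curve $s=s(a)$.

Put $u_a=u(s(a),aY_p)$. This function is smooth, $O(p)\times O(n-p)$-invariant and $C^2$-small, so $E_{u_a}$ is strictly convex. For $a\ne0$ it is even and nonconstant, so $E_{u_a}$ is not a ball. It remains to prove assertions 1 and 2 of Theorem C.

From now on $b,\kappa,A,L,\ell_k$ are evaluated at $s=\sigma$. The equation $\ell_2=0$ gives $b\kappa=n\sigma$ and $\sigma b=n(1-\sigma)$. Consequently $A=n+b$.

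### The quadratic term

Let $Y=\sum y_i\theta_i^2$ with $\sum y_i=0$. Since $\Delta_SY=-2nY$,
$$|\nabla Y|^2=\tfrac12\Delta_S(Y^2)+2nY^2=4\sum y_i^2\theta_i^2-4Y^2 .$$
It follows that $P_2|\nabla Y|^2=nP_2(Y^2)$ and $(n+4)P_2(Y^2)=4P_2\sum y_i^2\theta_i^2$.

Apply (10) to $u(\sigma,Y)$. Here $v=Y+O(|Y|^2)$, $LY=0$ and $P_2L=0$, so
$$g(\sigma,Y)=-\frac b2P_2(Y^2)+O(|Y|^3)=-\frac{2b}{n+4}P_2\sum y_i^2\theta_i^2+O(|Y|^3). \tag{15}$$
For $Y_p$ with $p<n/2$, the $y_i$ take the values $1-p/n$ and $-p/n$. Thus $P_2\sum y_i^2\theta_i^2=(1-2p/n)Y_p$, and
$$\partial_a\phi(\sigma,0)=-\frac{2b(n-2p)}{n(n+4)}.$$
Implicit differentiation gives assertion 1.

### The balanced branch

Let $n=2p$ and $Y=Y_p$. Exchanging the two blocks sends $Y$ to $-Y$. So $\phi$ is even in $a$, and $s(a)=\sigma+s_2a^2+O(a^4)$ is even.

Put $m_j=\langle Y^j\rangle$. We have $|\nabla Y|^2=4(1-Y^2)$. Integration by parts gives $\langle|\nabla Y|^2\rangle=2nm_2$ and $3\langle Y^2|\nabla Y|^2\rangle=2nm_4$. Hence
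$$m_2=\frac2{n+2},\qquad \frac{m_4}{m_2}=\frac6{n+6},\qquad \frac{\langle|\nabla Y|^4\rangle}{\langle|\nabla Y|^2\rangle}=\frac{4(n+4)}{n+6}. \tag{16}$$
Also $\Delta_S(Y^2)=-4(n+2)(Y^2-m_2)$, so $Y^2-m_2\in\mathcal H_4$.

*Second order.* Along the branch write $v=aY+a^2v_2+O(a^3)$. Since $v=u+\frac{\kappa-1}2u^2+O(u^3)$ and $P_2(Y^2)=0$, we have $P_2v_2=0$. The $a^2$ terms of (10) give
$$Lv_2=\tfrac12(AY^2-|\nabla Y|^2)=\tfrac12(A+4)(Y^2-m_2)+\tfrac12(n-b)m_2 .$$
As $\ell_0=-b$,
$$v_2=c_0+c_2Y^2,\qquad c_2=\frac{A+4}{2\ell_4},\qquad c_0=m_2\Big(\frac{n-b}{2b}-c_2\Big). \tag{17}$$

*The nonlocal cubic term.* For $j=2,4$ put
$$I_j=\iint_{S\times S}\Big(\frac{Y(\theta)-Y(\eta)}\rho\Big)^j\rho^{2-n-\sigma}\,d\theta\,d\eta .$$
Symmetrizing in $\theta,\eta$ and using $\langle Y\Lambda Y\rangle=bm_2$ gives
$$\langle Y\mathcal C(Y)\rangle=\frac{n+\sigma}6\,bm_2\,\frac{I_4}{I_2}.$$

Write $\theta,\eta=x\cos t\pm y\sin t$, with $x,y$ orthonormal and $0<t<\pi/2$. The measure $d\theta\,d\eta$ is proportional to $(\sin t\cos t)^{n-2}dt$ times the invariant measure on pairs $(x,y)$. Moreover $\rho=2\sin t$ and, since $Y$ is a quadratic form,
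$$\frac{Y(\theta)-Y(\eta)}\rho=\cos t\ \nabla Y(x)\cdot y .$$
So, up to a constant independent of $j$, $I_j$ is the product of three factors: the beta integral $\int_0^{\pi/2}\sin^{-\sigma}t\,\cos^{n-2+j}t\,dt$, the $j$-th moment of a coordinate on $\mathbb S^{n-2}$, and $\langle|\nabla Y|^j\rangle$. Therefore
$$\frac{I_4}{I_2}=\frac{n+1}{n+2-\sigma}\cdot\frac3{n+1}\cdot\frac{4(n+4)}{n+6},\qquad
\langle Y\mathcal C(Y)\rangle=\frac{b(n+\sigma)(n+4)}{(\kappa+1)(n+6)}\,m_2. \tag{18}$$

*Third order.* Multiply (10) by $Y$, average, and take the $a^3$ terms. The linear term is $\ell_2(s(a))\langle Yv\rangle$. In the other terms $s(a)$ may be replaced by $\sigma$, with error $O(a^4)$. This gives
$$\ell_2'(\sigma)s_2m_2=\langle AY^2v_2-Y\nabla Y\cdot\nabla v_2\rangle+\frac{b-\kappa}6(A-2n)m_4+\langle Y\mathcal C(Y)\rangle .$$
The first mean equals $Ac_0m_2+(A-\frac{4n}3)c_2m_4$. By (16) and (18),
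$$(n+6)\ell_2'(\sigma)s_2=(n+6)Ac_0+2(3b-n)c_2+(\kappa-b)(n-b)+\frac{b(n+\sigma)(n+4)}{\kappa+1}. \tag{19}$$

*The sign.* Put $\alpha=1-\sigma\in(0,\frac12)$, $M=1-\alpha+\alpha^2$ and $N=2+\alpha+\alpha^2$. From $\alpha n=\sigma b$ we get
$$\alpha A=b,\quad \alpha\kappa=\sigma^2,\quad \alpha(\kappa+1)=M,\quad \alpha(\kappa+2)=1+\alpha^2,\quad \alpha(n+4)=N .$$
Formula (2) then gives
$$\ell_4=\ell_4-\ell_2=\sigma\,\frac{(\kappa+\sigma)(\kappa+\sigma+1)(n+4)}{\kappa(\kappa+1)(\kappa+2)}=\frac N{M(1+\alpha^2)} .$$
So (17) becomes
$$2\alpha c_2=\frac{(2+3\alpha)M(1+\alpha^2)}N=1+\frac{\alpha^3(4-\alpha+3\alpha^2)}N,$$
$$c_0=\frac{1-2\alpha-2\alpha c_2}{2-\alpha+\alpha^2}=-\frac{\alpha(2+2\alpha+3\alpha^2)}N .$$
After multiplication by $\alpha/b$, the four terms on the right of (19) are
$$-\frac{(2+3\alpha+\alpha^2)(2+2\alpha+3\alpha^2)}N,\qquad 2(4\alpha-1)c_2,\qquad \frac{(1-4\alpha+2\alpha^2)(1-2\alpha)}\alpha,\qquad \frac{2(1-\alpha)N}M .$$
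The first three add up to $-2W/N$, where $W=4-4\alpha+9\alpha^2-6\alpha^3+7\alpha^4-6\alpha^5$. Expanding both sides verifies that
$$(1-\alpha)N^2-MW=\alpha(2-3\alpha)Q,\qquad Q=(4-2\alpha)+\alpha^2(5-4\alpha)+\alpha^4(3-2\alpha)>0 .$$
Consequently
$$\frac{s''(0)}2=s_2=\frac{2b(2-3\alpha)Q}{(n+6)MN\,\ell_2'(\sigma)}>0. \tag{20}$$
The number $-\ell_2'(\sigma)s_2$ agrees with the coefficient $\gamma_n$ of [CN].

*The shrinkers are not ellipsoids.* If $E_{u_a}$ were an ellipsoid, it would be centred at the origin. Then $r^{-2}$ would be a quadratic form, and $P_4(r^{-2})$ would vanish. But $r^{-2}=1-2v+(\kappa+2)v^2+O(v^3)$, so
$$P_4(r^{-2})=a^2(\kappa+2-2c_2)(Y^2-m_2)+O(a^3),$$
and
$$\kappa+2-2c_2=\frac{\alpha(1+\alpha^2)(2-3\alpha)}N>0 .$$
This completes the proof of Theorem C. ∎

### Proof of Theorem D

A small nonzero solution is $u(s,Y)$ with $Y\ne0$ and $g(s,Y)=0$. After a rotation, $Y=\sum y_i\theta_i^2$ with $\sum y_i=0$. It suffices to show that the $y_i$ take only two values. Indeed, after a permutation we then have $Y=aY_p$ with $a\ne0$ and $p\le n/2$, and $\phi(s,a)=0$ forces $s=s(a)$. For $n=2$ there is nothing more to prove.

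Let $n\ge3$. For all small $y$ with $\sum y_i=0$, equivariance under coordinate reflections gives $g(s,Y)=\sum g_i(s,y)\theta_i^2$. Equivariance under transpositions gives $g_i=g_j$ whenever $y_i=y_j$. Hence the analytic function
$$(y_2-y_3)g_1+(y_3-y_1)g_2+(y_1-y_2)g_3$$
vanishes whenever two of $y_1,y_2,y_3$ coincide. It therefore equals
$$(y_1-y_2)(y_1-y_3)(y_2-y_3)\,\psi(s,y)$$
with $\psi$ analytic. By (15), $\psi(\sigma,0)=-2b/(n+4)\ne0$. So at a zero of $g$ near $(\sigma,0)$, two of $y_1,y_2,y_3$ coincide. The same holds for any three indices, and so the $y_i$ take only two values. ∎
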